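\documentclass[10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\wh}{\widehat}
\newcommand{\IC}{\mathcal{IC}}
\newcommand{\ABV}{\mathrm{ABV}}
\newcommand{\St}{\mathrm{St}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Trans}{Trans}
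\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\tr}{tr}

\title[Multiplicity one and Arthur packets]{Multiplicity one fails for Arthur packets of $p$-adic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
If $\pi$ lies in the local Arthur packet of a parameter $\psi$, must the representation of the component group $A_\psi$ attached to $\pi$ be irreducible? M{\oe}glin proved that it is for $p$-adic classical groups. We show that in general the answer is no. For split $E_8$ over any $p$-adic field $F$ we give an unramified parameter with $A_\psi$ dihedral of order $10$, and an Iwahori-spherical member of its ABV-packet that carries both two-dimensional irreducible representations of $A_\psi$. We then prove that no other definition of the packet can avoid this: the endoscopic character identities alone force some member to carry a reducible representation. Finally, we show that for split spin groups a single character of $A_\psi$ can be attached to the same representation $|F^\times/F^{\times 2}|$ times.
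\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a quasi-split connected reductive group over a $p$-adic field $F$. Arthur's conjectures \cite{Art89} attach to each Arthur parameter $\psi$ a finite set $\Pi_\psi(G)$ of irreducible representations of $G(F)$. They also attach to each $\pi\in\Pi_\psi(G)$ a nonzero finite-dimensional representation $\rho_\pi$ of the component group $A_\psi$ of the centralizer of $\psi$. The length of $\rho_\pi$ is the \emph{multiplicity} of $\pi$ in the packet. For tempered $\psi$ the local Langlands conjecture requires each $\rho_\pi$ to be irreducible. For other parameters Arthur's conjectures leave this open, and his construction for classical groups \cite{Art13} produces multisets. One of the basic theorems in the subject is the \emph{multiplicity one theorem} of M{\oe}glin \cite{Moe11}:
\begin{quotation}
{\it For a $p$-adic classical group, every member of every Arthur packet has multiplicity one.}
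\end{quotation}

For general groups, Vogan \cite{Vog} proposed a definition of $\Pi_\psi(G)$ and $\rho_\pi$ through the microlocal geometry of spaces of Langlands parameters, following \cite{ABV}; see also \cite{CFMMX}. The resulting ABV-packets $\Pi^\ABV_\psi(G)$ have recently been identified with Arthur's packets for classical groups \cite{CHLLRX, CO}, in the first paper under a twisted Kazhdan--Lusztig hypothesis. In their study of generic representations in ABV-packets, Cunningham, Dijols, Fiori and Zhang \cite[\S3.2]{CDFZ} write the assignment $\pi\mapsto\rho_\pi$ as a map from the packet to a set of irreducible representations. This paper concerns whether that is possible.

\begin{question}\label{question}
Does M{\oe}glin's theorem extend to all $p$-adic groups? That is, is $\rho_\pi$ always irreducible?
\end{question}

\subsection{Main results}

We answer Question~\ref{question} in the negative. Let $G$ be split of type $E_8$. The dual group $\wh G$ contains a subgroup $\wh G'\cong(\SL_5\times\SL_5)/\mu_5$, whose center $Z$ has order $5$. Let
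\[
\psi:W_F\times\SL_2(\C)\times\SL_2(\C)\longrightarrow\wh G'\subset\wh G
\]
be trivial on $W_F$ and send the two copies of $\SL_2(\C)$ to principal subgroups of the two copies of $\SL_5$. Let $P=MU$ be the standard maximal parabolic subgroup of $G$ with $M$ of type $A_4\times A_3$, and let $\varpi$ be the corresponding fundamental weight, viewed as a character of $M$. Write $\pi_\circ$ for the Langlands quotient of
\[
\Ind_P^G\bigl(\St_M\otimes|\varpi|^{1/2}\bigr).
\]
It has nonzero Iwahori-fixed vectors.

\begin{theorem}\label{thm:ABV}
Let $F$ be any $p$-adic field, and let $G$ and $\psi$ be as above.
\begin{enumerate}
\item The group $A_\psi$ is dihedral of order $10$ and contains $Z$. Denote its two-dimensional irreducible representations by $\chi_1$ and $\chi_2$.
\item The representation $\pi_\circ$ lies in $\Pi^\ABV_\psi(G)$, and $\rho_{\pi_\circ}=\chi_1\oplus\chi_2$.
\item For every other $\pi\in\Pi^\ABV_\psi(G)$, neither $\chi_1$ nor $\chi_2$ occurs in $\rho_\pi$.
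\end{enumerate}
\end{theorem}

So two different irreducible representations of $A_\psi$ label one and the same irreducible representation of $G(F)$.

One might hope that a different construction of packets would restore multiplicity one. The next theorem rules this out. Each $s\in Z\setminus\{1\}$ defines an endoscopic datum for $G$ whose group is the split group $G'$ dual to $\wh G'$. Let $\Trans_s$ be the corresponding Whittaker-normalized transfer of stable distributions. As a parameter for $G'$, $\psi$ has a packet with one element, namely the pull-back $\sigma$ of $\St\boxtimes 1$ from $G'_{\mathrm{ad}}=\PGL_5\times\PGL_5$. Since $\psi(1,1,-1)=1$, conditions (a) and (b) below are among the requirements of Arthur's conjectures.

\begin{theorem}\label{thm:endo}
Let $\Pi$ be any finite set of irreducible representations of $G(F)$. Let $\rho_\pi$, for $\pi\in\Pi$, be any finite-dimensional representations of $A_\psi$, and put $\Theta(s)=\sum_{\pi\in\Pi}\tr\rho_\pi(s)\,\Theta_\pi$. Suppose that
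\begin{enumerate}
\item[(a)] $\Theta(1)$ is stable, and
\item[(b)] $\Theta(s)=\Trans_s(\Theta_\sigma)$ for all $s\in Z\setminus\{1\}$.
\end{enumerate}
Then $\chi_1$ and $\chi_2$ have the same multiplicity in each $\rho_\pi$, and this multiplicity is positive for some $\pi$. In particular, some $\rho_\pi$ is reducible.
\end{theorem}

Theorem~\ref{thm:endo} assumes neither the local Langlands correspondence nor the Kazhdan--Lusztig hypothesis.

In Theorem~\ref{thm:ABV} the summands of $\rho_{\pi_\circ}$ are distinct. Our last result shows that a summand can also be repeated, and that this happens in classical type once the isogeny class is changed. Let $\Xi=\Hom(F^\times,\{\pm1\})$. If an Arthur parameter of split $\SO_{2n+1}$ is not fixed by twisting by any $\eta\in\Xi\setminus\{1\}$, its packet restricts to a packet of split $\Spin_{2n+1}$ with the same component group; see Section~\ref{sec:spin}.

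\begin{theorem}\label{thm:spin}
For the packets of split $\Spin_{2n+1}$ obtained in this way, the following hold.
\begin{enumerate}
\item Every member has multiplicity at most $|\Xi|$.
\item Let $\Xi_0$ be a nontrivial subgroup of $\Xi$ and let $n=6|\Xi_0|$. There is a packet containing a discrete series representation $\pi$ for which $\rho_\pi$ is the sum of $|\Xi_0|$ copies of one character.
\end{enumerate}
\end{theorem}

The bound in (1) is therefore sharp. As $|\Xi|=2^{[F:\mathbb Q_2]+2}$ for dyadic $F$, multiplicities in Arthur packets of split simple $p$-adic groups are unbounded. We do not classify the groups or the parameters for which multiplicity one fails.

\medskip
The paper is organized as follows. Section~\ref{sec:ABV} recalls the definition of ABV-packets. Section~\ref{sec:parameter} describes $\psi$ in coordinates and computes $A_\psi$. In Section~\ref{sec:geometry} we prove Theorem~\ref{thm:ABV}. The main point is that the relevant orbit closure meets a transversal slice in a toric variety, which reduces $\rho_{\pi_\circ}$ to the vanishing cycles of $u_1^5+u_2^5+u_3^5+u_4^5$. Sections~\ref{sec:endo} and~\ref{sec:spin} prove Theorems~\ref{thm:endo} and~\ref{thm:spin}; neither uses Section~\ref{sec:geometry}.

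\subsection{Related work}

Unipotent ABV-packets were computed for $G_2$ in \cite{CFZ}, and for $F_4$ at the infinitesimal parameter $F_4(a_3)$ in \cite{BL}. The closest work to ours is that of Ciubotaru and Okada \cite{CO}. From intersection cohomology data and Fourier symmetry they compute the microlocal multiplicities, that is, the numbers $\dim\rho_\pi$, for Arthur parameters of exceptional groups that are trivial on $W_F$. Our $\psi$ is one of these, so the number $\dim\rho_{\pi_\circ}=4$ falls within their calculation, and we claim no priority for it. We have not compared it with their tables, and our argument is independent of them. To our knowledge, the action of $A_\psi$ in Theorem~\ref{thm:ABV}, its consequence for Question~\ref{question}, and Theorems~\ref{thm:endo} and~\ref{thm:spin} are new.

Knapp and Zuckerman \cite{KZ} found unitary principal series of a $p$-adic group that are not multiplicity free. That is a different phenomenon: it reflects a nonabelian component group and is compatible with every $\rho_\pi$ being irreducible.

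The description of $\C^4\otimes\wedge^2\C^5$ by five points in $\mathbb P^3$, which we use in Section~\ref{sec:geometry}, comes from \cite{WY, Cas, Bha, LVW}.

\section{ABV-packets}\label{sec:ABV}

\subsection{Moduli space of Langlands parameters}

Let $G$ be split and let $\g$ be the Lie algebra of $\wh G$. An Arthur parameter $\psi$ has infinitesimal parameter $\lambda(w)=\psi(w,d_w,d_w)$, where $d_w=\mathrm{diag}(|w|^{1/2},|w|^{-1/2})$. Put
\[
V=\{v\in\g:\Ad(\lambda(w))v=|w|v\text{ for all }w\in W_F\},\qquad H=Z_{\wh G}(\lambda),
\]
and let $\h$ be the Lie algebra of $H$. The group $H$ has finitely many orbits on $V$. They correspond to the Langlands parameters with infinitesimal parameter $\lambda$. The Killing form identifies $V^*$ with the $|w|^{-1}$-eigenspace of $\lambda$.

Let $x\in V$ be the image under $d\psi$ of the raising operator of the first $\SL_2$. Let $y\in V^*$ be the image of the lowering operator of the second. By \cite[\S\S6.6--6.7]{CFMMX}, the $H$-orbit of $(x,y)$ is open and dense in the conormal bundle of $Hx$, and $\pi_0(Z_H(x,y))=A_\psi$.

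\subsection{Microlocal stalks}

Let $\mathcal P$ be an $H$-equivariant perverse sheaf on $V$ with complex coefficients. Choose a normal slice $\Sigma$ to $Hx$ at $x$. The \emph{microlocal stalk} $\Phi_\psi(\mathcal P)$ is the space of vanishing cycles at $x$ of $\mathcal P|_\Sigma$ for the function $y|_\Sigma$. Explicitly, it is
\begin{equation}\label{eq:morse}
H^*\bigl(\Sigma_\epsilon,\ \Sigma_\epsilon\cap y^{-1}(\delta);\ \mathcal P\bigr),
\end{equation}
where $\Sigma_\epsilon$ is a small ball about $x$ in $\Sigma$ and $0<\delta\ll\epsilon$. This cohomology lies in a single degree \cite{GM}. It is the fiber at $(x,y)$ of an equivariant local system on the generic part of the conormal bundle, so it is a representation of $A_\psi$; see \cite[Chapter 24]{ABV} and \cite[\S8]{Vog}. A finite subgroup of $Z_H(x,y)$ that preserves $\Sigma$ acts on \eqref{eq:morse} through the equivariant structure of $\mathcal P$.

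Now let $G$ be split of type $E_8$ and let $\lambda$ be unramified. There are no nontrivial pure inner forms. The Langlands correspondence of \cite{KL, Lus} gives a bijection $\pi\mapsto\mathcal P(\pi)$ from the irreducible unipotent representations with infinitesimal parameter $\lambda$ to the simple equivariant perverse sheaves on $V$. One defines
\[
\rho_\pi=\Phi_\psi(\mathcal P(\pi)),\qquad \Pi^\ABV_\psi(G)=\{\pi:\rho_\pi\neq0\}.
\]

\begin{remark}
This is Vogan's definition. The variant in \cite{CFMMX} takes vanishing cycles on all of $V$ and then normalizes by a rank one local system; the two are compared in \cite{CHLLRX}. Theorem~\ref{thm:ABV} is unchanged if $\Phi_\psi$ is twisted by a character of $A_\psi$.
\end{remark}

\section{An Arthur parameter for $E_8$}\label{sec:parameter}

Until the end of Section~\ref{sec:endo}, $G$ is split of type $E_8$. Grade $\g=\bigoplus_i\g_i$ by the fundamental coweight $\varpi^\vee$ of the node whose removal leaves $A_4\times A_3$. Put $\lambda(w)=|w|^{\varpi^\vee}$. Then $H$ is the Levi subgroup with Lie algebra $\g_0$, and
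\[
V=\g_1\cong\C^4\otimes\wedge^2\C^5.
\]
The group $H$ acts faithfully on $V$, with the same image as $\GL_4\times\GL_5$.

Let $z_1,\dots,z_4$ and $e_1,\dots,e_5$ be the standard bases. We write $[k;ij]$ for the root vector $z_k\otimes(e_i\wedge e_j)$, and also for its root. Normalize roots to have square length $2$. Then
\begin{equation}\label{eq:inner}
\bigl([k;ij],[k';i'j']\bigr)=\delta_{kk'}+|\{i,j\}\cap\{i',j'\}|-1.
\end{equation}
Indeed, the components along $A_3$, along $A_4$ and along the center contribute $\delta_{kk'}-\frac14$, $|\{i,j\}\cap\{i',j'\}|-\frac45$ and $\frac1{20}$. By \eqref{eq:inner}, the two rows
\[
\begin{array}{llll}
\alpha_1=[3;24],&\alpha_2=[1;13],&\alpha_3=[4;25],&\alpha_4=[2;14],\\[2pt]
\beta_1=[1;45],&\beta_2=[2;23],&\beta_3=[3;15],&\beta_4=[4;34]
\end{array}
\]
are mutually orthogonal simple systems of type $A_4$. They generate commuting subgroups $L_1,L_2\cong\SL_5$, with Lie algebras $\mathfrak l_1,\mathfrak l_2$. We take $\wh G'=L_1L_2$. Its center $Z$ is also the center of $L_2$.

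Let $T$ be the standard maximal torus of $L_2$, with fundamental weights $\omega_1,\dots,\omega_4$. Formula \eqref{eq:inner} gives $([k;35],\beta_i)=\delta_{ik}$, so
\begin{equation}\label{eq:omega}
[k;35]\text{ has $T$-weight }\omega_k.
\end{equation}
We use the standard decomposition
\begin{equation}\label{eq:branch}
\g=\mathfrak l_1\oplus\mathfrak l_2\oplus\bigoplus_{k=1}^4E_k\otimes\wedge^k\C^5.
\end{equation}
Here $\wedge^k\C^5$ is the $L_2$-module of highest weight $\omega_k$. The $L_1$-modules $E_1$ and $E_4$ are $\wedge^2\C^5$ and its dual, in some order. The $L_1$-modules $E_2$ and $E_3$ are $\C^5$ and its dual, in some order.

Let $\nu_i$ be half the sum of the positive coroots of $L_i$. Both $\nu_1+\nu_2$ and $\varpi^\vee$ take the value $1$ on the eight roots above, so they are equal. Hence $\lambda$ is the infinitesimal parameter of $\psi$. We choose the principal $\SL_2$'s so that
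\[
x=[3;24]+[1;13]+[4;25]+[2;14],
\]
and so that $y$ takes the value $1$ on each of the vectors $\beta_1,\dots,\beta_4$ and vanishes on the other basis vectors of $V$.

Write $S_a$ for the irreducible representation of $\SL_2$ of dimension $a$. Under a principal $\SL_2$ in $\SL_5$ we have $\C^5=S_5$ and $\wedge^2\C^5=S_7\oplus S_3$.

\begin{proof}[Proof of Theorem~\ref{thm:ABV}(1)]
By \eqref{eq:branch}, the centralizer in $\g$ of the first $\SL_2$ is $\mathfrak l_2$, and that of the second is $\mathfrak l_1$. So an element of $Z_{\wh G}(\psi)$ normalizes each $L_i$. It fixes a principal triple in $\mathfrak l_i$, so it acts on $L_i$ either trivially or by the pinned outer automorphism. It cannot be outer on exactly one factor, because that would not preserve the set of summands in \eqref{eq:branch}. The elements acting trivially on both factors form $Z$.

A lift of the element $-1$ of the Weyl group is outer on both factors. After multiplication by an element of $\wh G'$ it centralizes $\psi$, and it inverts $Z$. Thus $Z_{\wh G}(\psi)$ is nonabelian of order $10$.
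\end{proof}

The restriction of $\chi_1\oplus\chi_2$ to $Z$ is the sum of the four nontrivial characters of $Z$. The other two irreducible representations of $A_\psi$ are trivial on $Z$. It is therefore enough to determine the action of $Z$ on each $\rho_\pi$.

\section{A geometric calculation of the two-dimensional characters}\label{sec:geometry}

\subsection{A transversal slice}

Regard elements of $V$ as alternating $5\times5$ matrices of linear forms in $z_1,\dots,z_4$. Let $\Sigma$ be the affine space of matrices
\[
v(a,b)=\begin{pmatrix}
0&0&z_1&z_2&a_3z_3\\
&0&a_2z_2&z_3&z_4\\
&&0&a_4z_4&-\ell\\
&&&0&a_1z_1\\
&&&&0
\end{pmatrix},\qquad \ell=\sum_{k=1}^4b_kz_k,
\]
with $a,b\in\C^4$; only the upper triangle is shown. Thus $\Sigma=x+N$, where $N$ is spanned by the vectors $\beta_i$ and $[k;35]$. The torus $T$ fixes $x$. It scales $a_i$ by $\beta_i$ and, by \eqref{eq:omega}, it scales $b_k$ by $\omega_k$. Moreover
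\[
y|_\Sigma=a_1+a_2+a_3+a_4 .
\]

\begin{lemma}\label{lem:slice}
We have $V=[\h,x]\oplus N$, and the action map $H\times\Sigma\to V$ is smooth.
\end{lemma}

\begin{proof}
The quotient $V/[\h,x]$ is the degree one part of $\g/[\g,x]$. It is represented by lowest weight vectors for the first $\SL_2$. A lowest weight vector of $T$-weight $\mu$ in a copy of $S_{2j+1}$ has degree $\langle\mu,\nu_2\rangle-j$.

In $\mathfrak l_1$ this degree is negative. In $\mathfrak l_2$ we have $j=0$, and degree one means $\mu=\beta_i$. In the $k$th summand of \eqref{eq:branch}, for $k=1,2,3,4$ respectively, we have $j\geq1,2,2,1$ and $\langle\mu,\nu_2\rangle\leq2,3,3,2$. Equality in the second bound holds only for $\mu=\omega_k$. So $V/[\h,x]$ has the $T$-weights $\beta_1,\dots,\beta_4,\omega_1,\dots,\omega_4$, each with multiplicity one.

These are also the weights of $N$. It remains to check that none of the eight basis vectors of $N$ lies in $[\g,x]$. The vector $\beta_i$ spans a trivial $\SL_2$-summand. For $k=2,3$, the vector $[k;35]$ is a lowest weight vector in $E_k\otimes\wedge^k\C^5$. For $k=1,4$, it has $\nu_1$-weight $-1$ and is a weight vector for the maximal torus of $L_1$. Choose a basis $f_2,\dots,f_{-2}$ of $\C^5$ with $xf_i=f_{i+1}$. In $\wedge^2\C^5$, the part of the image of $x$ of $\nu_1$-weight $-1$ is spanned by
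\[
x(f_0\wedge f_{-2})=f_1\wedge f_{-2}+f_0\wedge f_{-1},
\]
which is not a weight vector for that torus. The same holds for the dual module. This proves the first claim.

The action map is therefore smooth at $(1,x)$. The cocharacter $\nu_2$ of $T$ contracts $\Sigma$ to $x$, so the map is smooth everywhere.
\end{proof}

Consequently, for any orbit $C$ meeting $\Sigma$, the intersection $C\cap\Sigma$ is smooth of pure dimension $8-\codim C$ and is dense in $\overline C\cap\Sigma$. Up to shift, intersection complexes on $V$ restrict to intersection complexes on $\Sigma$.

\subsection{Binary quintics}

For $v\in V$, let $X(v)\subset\mathbb P^3$ be the subscheme defined by the five $4\times4$ Pfaffians of $v$. Its isomorphism class depends only on the $H$-orbit of $v$. For $v=v(a,b)$ the Pfaffians are, up to sign,
\begin{gather*}
z_1z_3-a_2z_2^2,\qquad z_1z_4-a_2a_3z_2z_3,\qquad z_2z_4-a_3z_3^2,\\
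Q_1=a_1z_1^2+z_2\ell+a_3a_4z_3z_4,\qquad Q_2=a_1a_2z_1z_2+z_3\ell+a_4z_4^2 .
\end{gather*}
If $a_2=a_3=1$, the first three define the twisted cubic $(r^3:r^2t:rt^2:t^3)$. On this curve $Q_1=rp$ and $Q_2=tp$, where
\begin{equation}\label{eq:quintic}
p=a_1r^5+b_1r^4t+b_2r^3t^2+b_3r^2t^3+b_4rt^4+a_4t^5 .
\end{equation}
So in this case $X(v)$ is the zero scheme of $p$ in $\mathbb P^1$.

Let $v_*\in\Sigma$ be the point with $a=(1,1,1,1)$ and $b=(5,10,10,5)$, for which $p=(r+t)^5$. Put
\[
C=Hv_*,\qquad Y=\overline{Tv_*}\subset\Sigma .
\]
The $\omega_k$ form a basis of the character lattice of $T$, so $v_*$ has trivial stabilizer in $T$ and $\dim Y=4$.

\begin{lemma}\label{lem:onepoint}
Suppose $v=v(a,b)$ and $X(v)$ has exactly one point. Then either $v\in Tv_*$, or $b=0$ and $a_1a_2a_3a_4=0$.
\end{lemma}

\begin{proof}
Suppose first that $a_2a_3\neq0$. Using $T$, we may assume that each nonzero $a_i$ equals $1$. Then $p$ is the fifth power of a linear form. If $a_1a_4=0$, this forces $b=0$. Otherwise $p=(r+\zeta t)^5$ with $\zeta^5=1$, and $v$ is a translate of $v_*$ by $Z$.

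Suppose next that $a_2=0$. The intersection of $X(v)$ with the line $z_3=z_4=0$ is the zero set of
\[
a_1z_1^2+b_1z_1z_2+b_2z_2^2 ,
\]
so it is nonempty. If also $a_3=0$, then $X(v)$ meets the disjoint line $z_1=z_2=0$ in the zero set of $b_3z_3^2+b_4z_3z_4+a_4z_4^2$. This gives a second point, so $a_3\neq0$. Now $X(v)$ meets the conic $(0:a_3r^2:rt:t^2)$ in the zero set of
\[
a_3b_2r^3+b_3r^2t+b_4rt^2+a_4t^3 ,
\]
which is again nonempty. The conic meets the line $z_3=z_4=0$ only at $(0:1:0:0)$, so this is the unique point of $X(v)$. Hence the quadratic form is a multiple of $z_1^2$ and the cubic form is a multiple of $t^3$. It follows that $b=0$.

The case $a_3=0$ follows by reversing the order of the $z_k$, the $a_i$ and the $b_k$, which permutes the five Pfaffians.
\end{proof}

\begin{proposition}\label{prop:toric}
The orbit $C$ has codimension $4$ in $V$, and $\overline C\cap\Sigma=Y$.
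\end{proposition}

\begin{proof}
The variety $C\cap\Sigma$ is of pure dimension and contains $Tv_*$. By Lemma~\ref{lem:onepoint}, the rest of it lies in a set of dimension $3$. So it has pure dimension $4$, and $Tv_*$ is dense in it.
\end{proof}

Let $\tau:(\C^\times)^4\to T$ be the isogeny given by five times the fundamental coweights. The map $u\mapsto\tau(u)v_*$ extends to $q:\C^4\to\Sigma$, given by $a_i=u_i^5$ and
\begin{equation}\label{eq:q}
\begin{aligned}
b_1&=5\,u_1^4u_2^3u_3^2u_4, & b_2&=10\,u_1^3u_2^6u_3^4u_4^2,\\
b_3&=10\,u_1^2u_2^4u_3^6u_4^3, & b_4&=5\,u_1u_2^2u_3^3u_4^4 .
\end{aligned}
\end{equation}
Since $a_i=u_i^5$, the map $q$ is finite, and its image is $Y$. Modulo $5$, the exponent vectors in \eqref{eq:q} are the four nonzero multiples of $(4,3,2,1)$. Hence the kernel of $\tau$ is
\[
\Gamma=\{u\in\mu_5^4: u_1^4u_2^3u_3^2u_4=1\},
\]
and $\tau$ induces an isomorphism $\mu_5^4/\Gamma\cong Z$.

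\subsection{The representation $\pi_\circ$}

\begin{lemma}\label{lem:pi}
The sheaf $\mathcal P(\pi_\circ)$ is $\IC(C)$, the intersection complex of $\overline C$ with trivial coefficients.
\end{lemma}

\begin{proof}
Let $x'=q(1,1,1,0)$. This is the sum of the root vectors $\alpha_1,\dots,\alpha_4,\beta_1,\beta_2,\beta_3$. Complete it to the standard principal triple $(x',h',f')$ of the subalgebra of type $A_4\times A_3$ with these simple roots. Put
\[
\nu'=\varpi^\vee-\tfrac12h'=\mathrm{diag}\bigl(\tfrac12,\tfrac12,\tfrac12,\tfrac12,-2\bigr)\in\mathrm{Lie}\,T .
\]

We first show that $x'\in C$. The element $\nu'$ commutes with the triple. The quotient $V/[\h,x']$ is represented by lowest weight vectors of degree one, so the eigenvalues of $\nu'$ on it are at least $1$. By Lemma~\ref{lem:slice}, $N$ surjects onto this quotient. The eigenvalues of $\nu'$ on $N$ are $0,0,0,\frac52,\frac12,1,\frac32,2$, and only four of them are at least $1$. So $Hx'$ has codimension at most $4$. Since $x'\in\overline C$, Proposition~\ref{prop:toric} gives $Hx'=C$.

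By \eqref{eq:branch}, the centralizer of $\nu'$ is a maximal Levi subgroup $\wh M$ of type $A_4\times A_3$. The eigenvalues of $\nu'$ on $\g$ lie in $\frac12\mathbb Z$ and include $\frac12$. So $\nu'$ is conjugate to $\frac12\varpi^\vee$. The Langlands parameter of $C$ is thus the principal $\SL_2$ of $\wh M$, twisted by $|w|^{\nu'}$. Its centralizer is the center of $\wh M$, which is connected. Its $L$-packet therefore has one element, the Langlands quotient $\pi_\circ$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ABV}(2)]
By Lemma~\ref{lem:slice} and Proposition~\ref{prop:toric}, the restriction of $\IC(C)$ to $\Sigma$ is a shift of $\IC(Y)$. The map $q$ is finite, and over $Tv_*$ it is a Galois cover with group $\Gamma$. Therefore
\[
\IC(Y)=(q_*\C[4])^\Gamma ,
\]
compatibly with the action of $Z=\mu_5^4/\Gamma$. Vanishing cycles commute with finite direct images, and $q^{-1}(x)=\{0\}$. Also
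\[
y\circ q=u_1^5+u_2^5+u_3^5+u_4^5 .
\]
So $\Phi_\psi(\IC(C))$ is the space of $\Gamma$-invariants in the vanishing cohomology of this polynomial at $0$.

By Pham's calculation \cite{Pham}, that cohomology is the tensor product of four copies of the reduced cohomology of five points. As a representation of $\mu_5^4$, it contains exactly once each character $u\mapsto\prod_i u_i^{k_i}$ with all $k_i\not\equiv0\pmod 5$, and no others. Such a character is trivial on $\Gamma$ exactly when $(k_1,\dots,k_4)$ is one of the four nonzero multiples of $(4,3,2,1)$ modulo $5$. Hence $\Phi_\psi(\IC(C))$ restricts to $Z$ as the sum of the four nontrivial characters. The only representation of $A_\psi$ with this restriction is $\chi_1\oplus\chi_2$. Lemma~\ref{lem:pi} completes the proof.
\end{proof}

\subsection{The other members of the packet}

For $a\in\C^4$, let $B_a=\{v(a,b):b\in\C^4\}$, and put $B=B_{(1,1,1,1)}$. Each $B_a$ is stable under $Z$. The map $T\times B\to\Sigma$ is \'etale, so $B$ is transversal to all $H$-orbits.

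\begin{lemma}\label{lem:fiber}
If $Z$ acts trivially on $H^*_c(B,\mathcal P)$, then it acts trivially on $\Phi_\psi(\mathcal P)$.
\end{lemma}

\begin{proof}
The cocharacter $\nu_2$ contracts $\Sigma$ to $x$ and scales $y|_\Sigma$. So in \eqref{eq:morse} we may replace the pair of spaces by $(\Sigma,\Sigma\cap y^{-1}(1))$. The connected group $T$ acts trivially on $H^*(\Sigma,\mathcal P)$, and hence so does $Z$. The stalk $\Phi_\psi(\mathcal P)$ lies in one degree. Euler characteristics with and without compact supports agree as virtual representations of $Z$. It therefore suffices to show that $Z$ acts trivially on $H^*_c(\Sigma\cap y^{-1}(1),\mathcal P)$.

The variety $\Sigma\cap y^{-1}(1)$ is fibered by the $B_a$, and $Z$ acts trivially on the base. By the Leray spectral sequence, it suffices to treat each $H^*_c(B_a,\mathcal P)$. If all $a_i$ are nonzero, $B_a$ is a $T$-translate of $B$ and the hypothesis applies. If $a_i=0$, then $B_a$ is stable under $\bigcap_{j\neq i}\ker\beta_j\subset T$. This group is the center of a maximal Levi subgroup of $\SL_5$. It contains $Z$, and it is connected because $5$ is prime. So $Z$ acts trivially in this case too.
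\end{proof}

We now need the structure theorem for Gorenstein schemes of length five \cite{Cas}, in the form given in \cite{LVW}. It says that on the open subset $V^{\mathrm{fin}}\subset V$ where $X(v)$ is finite, $v\mapsto X(v)$ identifies $[V^{\mathrm{fin}}/H]$ with the stack of such schemes. (The group used in \cite{LVW} is the image of $\GL_4\times\GL_5$ in $\GL(V)$, which is $H$.) In particular, the orbit of $v\in V^{\mathrm{fin}}$ is determined by $X(v)$, and $Z_H(v)\cong\Aut X(v)$.

\begin{proof}[Proof of Theorem~\ref{thm:ABV}(3)]
Let $\mathcal P=\IC(C',\mathcal L)$ be a simple equivariant perverse sheaf other than $\IC(C)$. We verify the hypothesis of Lemma~\ref{lem:fiber}. If $C'$ does not meet $B$, then $\mathcal P|_B=0$ by transversality.

Otherwise, by \eqref{eq:quintic} and the structure theorem, $C'\cap B$ consists of the quintics whose roots have multiplicities $m=(m_1,\dots,m_d)$, for some partition $m$ of $5$. The automorphism group of $\C[\varepsilon]/(\varepsilon^j)$ is connected. So the component group of a stabilizer in $C'$ is the group $W_m$ of permutations of equal parts of $m$. For $m=(5)$ this gives $\mathcal P=\IC(C)$, so $m\neq(5)$.

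Consider the finite map
\[
q_m:T_m=\Bigl\{c\in(\C^\times)^d:\prod_ic_i^{m_i}=1\Bigr\}\longrightarrow B,\qquad c\longmapsto\prod_i(r+c_it)^{m_i}.
\]
Over $C'\cap B$ it is the $W_m$-cover given by labelling the points of $X(v)$, and $\mathcal L$ is associated with this cover. Hence $\mathcal P|_B$ is, up to shift, a $Z$-equivariant direct summand of $q_{m*}\C$. Here $Z\cong\mu_5$ acts on $T_m$ by translation by the elements $(\zeta,\dots,\zeta)$. Since $m\neq(5)$, the $m_i$ have no common factor, so $T_m$ is a connected torus. Translations act trivially on $H^*_c(T_m,\C)$, and so $Z$ acts trivially on $H^*_c(B,\mathcal P)$.

By Lemma~\ref{lem:fiber}, $Z$ acts trivially on $\Phi_\psi(\mathcal P)$. Thus neither $\chi_1$ nor $\chi_2$ occurs in it.
\end{proof}

\section{Endoscopic character identities}\label{sec:endo}

In this section we prove Theorem~\ref{thm:endo}. Let $s\in Z\setminus\{1\}$. By \eqref{eq:branch}, and because $\wh G$ is simply connected, the centralizer of $s$ is $\wh G'$. Together with the inclusion $\wh G'\times W_F\subset\wh G\times W_F$, this defines an elliptic endoscopic datum $(G',s)$. It has no nontrivial outer automorphisms, since $\wh G$ has trivial center.

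The transfer exists by \cite{LS, Wal, Ngo}. We use the following standard properties, for which see \cite[\S\S2--3]{Art96} and \cite[Chapitre I]{MW}.
\begin{enumerate}
\item[(T1)] Isomorphic endoscopic data have the same transfer, up to the induced isomorphism of endoscopic groups.
\item[(T2)] Transfer commutes with parabolic induction. In particular, suppose that the dual of a Levi subgroup $M'$ of $G'$ is also a Levi subgroup of $\wh G$, so that $M'$ may be regarded as a Levi subgroup of $G$. Then the induced datum on $M'$ is trivial, and $\Trans_s\circ\Ind_{M'}^{G'}=\Ind_{M'}^G$ on stable virtual characters of $M'(F)$.
\item[(T3)] Let $f'$ be a cuspidal function on $G'(F)$. There is a cuspidal function $f$ on $G(F)$ whose transfer to $(G',s)$ is $f'$ and whose stable orbital integrals all vanish. This is a case of \cite[Proposition 3.5]{Art96}.
\end{enumerate}

For $J\subset\Delta=\{\beta_1,\dots,\beta_4\}$, let $M_J$ be the standard Levi subgroup of $G'$ whose dual has simple roots $\{\alpha_1,\dots,\alpha_4\}\cup J$. Let $\delta_J$ be the modulus character of the corresponding standard parabolic subgroup. The trivial representation of $\PGL_5(F)$ is the Aubert dual of the Steinberg representation \cite{Aub}. In the Grothendieck group of $G'(F)$ this gives
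\begin{equation}\label{eq:sigma}
\sigma=\St_{G'}+\sum_{J\subsetneq\Delta}(-1)^{|J|}\Ind_{M_J}^{G'}\bigl(\St_{M_J}\otimes\delta_J^{1/2}\bigr).
\end{equation}
Every term on the right has a stable character.

\begin{lemma}\label{lem:fusion}
The distribution $\Trans_s(\Theta_\sigma)$ does not depend on $s\in Z\setminus\{1\}$.
\end{lemma}

\begin{proof}
We treat the terms of \eqref{eq:sigma} separately. Let $J\subsetneq\Delta$, and let $T_J=\bigcap_{\beta\in J}\ker\beta\subset T$. This is the center of a proper Levi subgroup of $\SL_5$. It contains $Z$, and it is a torus because $5$ is prime. The centralizer of $T_J$ in $\wh G$ is thus a Levi subgroup of $\wh G$ contained in $Z_{\wh G}(s)=\wh G'$, so it equals $\wh M_J$. By (T2), the transfer of the term indexed by $J$ is
\[
(-1)^{|J|}\Ind_{M_J}^G\bigl(\St_{M_J}\otimes\delta_J^{1/2}\bigr),
\]
which does not involve $s$.

A semisimple element of $\wh G$ with semisimple centralizer is conjugate to the exponential of a vertex of the fundamental alcove. Exactly one vertex has centralizer of type $A_4\times A_4$. So the four elements of $Z\setminus\{1\}$ are conjugate in $\wh G$. A conjugating element normalizes $\wh G'$ and commutes with $W_F$, so the four endoscopic data are isomorphic through automorphisms of $G'$. These automorphisms preserve $\St_{G'}$. By (T1), the transfer of $\St_{G'}$ is independent of $s$.
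\end{proof}

\begin{lemma}\label{lem:unstable}
The distribution $\Trans_s(\Theta_\sigma)$ is not stable.
\end{lemma}

\begin{proof}
Let $f'$ be a pseudo-coefficient of $\St_{G'}$. It is cuspidal, so \eqref{eq:sigma} gives $\Theta_\sigma(f')=1$. Choose $f$ as in (T3). Then $\Trans_s(\Theta_\sigma)(f)=1$, whereas every stable distribution vanishes on $f$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:endo}]
By (b) and Lemma~\ref{lem:fusion}, $\Theta(s)$ is constant on $Z\setminus\{1\}$. Characters of irreducible representations are linearly independent, so each function $\tr\rho_\pi$ is constant on $Z\setminus\{1\}$. The four nontrivial characters of $Z$ therefore occur in $\rho_\pi$ with a common multiplicity $n_\pi$. This is the multiplicity of both $\chi_1$ and $\chi_2$.

If every $n_\pi$ were zero, then $Z$ would act trivially on every $\rho_\pi$, and $\Theta(s)=\Theta(1)$. By (a) and (b), this contradicts Lemma~\ref{lem:unstable}.
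\end{proof}

\section{Spin groups}\label{sec:spin}

\subsection{Packets by restriction}

In this section $\SO_{2n+1}$ and $\Spin_{2n+1}$ are split, and $\psi$ is an Arthur parameter of $\SO_{2n+1}$. The image of $\Spin_{2n+1}(F)$ in $\SO_{2n+1}(F)$ is the kernel of the spinor norm. The characters of the quotient are the compositions $\xi_\eta$ of the spinor norm with the characters $\eta\in\Xi$.

Let $\overline\psi$ be the composition of $\psi$ with $\Sp_{2n}(\C)\to\mathrm{PSp}_{2n}(\C)$. Assume that $\psi\otimes\eta\not\cong\psi$ for all $\eta\in\Xi\setminus\{1\}$. Then the centralizer of $\overline\psi$ is that of $\psi$ modulo $\pm1$. So $A_{\overline\psi}$ is the elementary abelian $2$-group whose characters $\epsilon_{\pi'}$ label the members $\pi'$ of Arthur's packet $\Pi_\psi(\SO_{2n+1})$. As usual for groups related by an isogeny, the packet of $\overline\psi$ is defined by restriction:
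\begin{equation}\label{eq:restrict}
\bigoplus_{\pi\in\Pi_{\overline\psi}(\Spin_{2n+1})}\pi\otimes\rho_\pi
=\bigoplus_{\pi'\in\Pi_\psi(\SO_{2n+1})}\pi'|_{\Spin_{2n+1}(F)}\otimes\epsilon_{\pi'} .
\end{equation}
This is the only definition for which the distributions attached to $\overline\psi$ are the pull-backs of those attached to $\psi$. By M{\oe}glin's theorem, each $\pi'$ occurs once on the right.

\begin{proof}[Proof of Theorem~\ref{thm:spin}(1)]
By Clifford theory, the irreducible representations $\pi'$ whose restriction contains a given $\pi$ form one orbit under twisting by $\Xi$. If the stabilizer has order $e$, then the orbit has $|\Xi|/e$ elements, and each contains $\pi$ with multiplicity at most $\sqrt e$. So \eqref{eq:restrict} gives $\dim\rho_\pi\leq|\Xi|$.
\end{proof}

\subsection{A repeated character}

Let $n=6|\Xi_0|$, and consider the parameters
\begin{align*}
\phi&=\bigoplus_{\eta\in\Xi_0}\eta\boxtimes(S_2\oplus S_4\oplus S_6),\\
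\psi&=(1\boxtimes S_1\boxtimes S_2)\ \oplus\bigoplus_{\eta\in\Xi_0\setminus\{1\}}(\eta\boxtimes S_2\boxtimes S_1)\ \oplus\bigoplus_{\eta\in\Xi_0}(\eta\boxtimes S_5\boxtimes S_2).
\end{align*}
The restriction of $\psi$ to the diagonal $\SL_2$ is the discrete parameter $\phi$. The first summand of $\psi$ shows that it is fixed by no nontrivial twist.

The members of the $L$-packet of $\phi$ are the discrete series $\pi(\phi,\epsilon)$, where $\epsilon$ assigns a sign to each summand of $\phi$ and the product of the signs is $1$. For a function $\kappa:\Xi_0\to\{\pm1\}$, define
\[
\epsilon_\kappa(\eta\boxtimes S_2)=-1,\qquad
\epsilon_\kappa(\eta\boxtimes S_4)=\kappa(\eta),\qquad
\epsilon_\kappa(\eta\boxtimes S_6)=-\kappa(\eta).
\]
The product of these signs is $1$. Put $\pi_\kappa=\pi(\phi,\epsilon_\kappa)$.

We recall two facts about discrete series from \cite{Xu-cusp}, writing $\Jac$ for the partial Jacquet functors.
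\begin{enumerate}
\item[(D1)] The parameter of a discrete series $\pi'$ is determined by which of the representations induced from $\delta\boxtimes\pi'$ are irreducible, where $\delta$ runs over the self-dual discrete series of general linear groups.
\item[(D2)] For $\pi'=\pi(\phi,\epsilon)$ and $a\in\{2,4,6\}$, we have $\Jac_{\eta|\cdot|^{(a-1)/2}}\pi'\neq0$ if and only if $\epsilon(\eta\boxtimes S_a)=\epsilon(\eta\boxtimes S_{a-2})$. Here $\epsilon(\eta\boxtimes S_0)=1$ by convention.
\end{enumerate}
The character $\xi_\eta$ restricts to $\eta\circ\det$ on the general linear factors of Levi subgroups. So (D1) shows that $\pi_\kappa\otimes\xi_\eta$ has parameter $\phi\otimes\eta$. Then (D2) gives
\begin{equation}\label{eq:twist}
\pi_\kappa\otimes\xi_\eta=\pi_{\kappa(\eta\,\cdot\,)}\qquad(\eta\in\Xi_0).
\end{equation}

\begin{lemma}\label{lem:moeglin}
Every $\pi_\kappa$ lies in $\Pi_\psi(\SO_{2n+1})$, and the character $\epsilon_{\pi_\kappa}$ does not depend on $\kappa$.
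\end{lemma}

\begin{proof}
We apply M{\oe}glin's construction of packets with discrete diagonal restriction \cite{Moe06, Moe09}, as presented in \cite[\S\S6--7]{Xu}. It has three relevant features.

First, replacing a summand $1\boxtimes S_2\boxtimes S_1$ of $\phi$ by $1\boxtimes S_1\boxtimes S_2$ changes the members of the packet by a partial Aubert involution, and preserves M{\oe}glin's signs. This involution is built from the Jacquet functors along $|\cdot|^{\pm1/2}$. They annihilate $\pi_\kappa$, by (D2) and Casselman's criterion. So $\pi_\kappa$ lies in the new packet, with the same signs.

Second, if the summands $\eta\boxtimes S_4\boxtimes S_1$ and $\eta\boxtimes S_6\boxtimes S_1$ are replaced by $\eta\boxtimes S_5\boxtimes S_2$, then the members having opposite signs on those two summands stay in the packet. They are the members with $l=0$ in the notation of \cite{Xu}. The sign on the new summand is the product of the two old signs, namely $-1$. Making this replacement for all $\eta\in\Xi_0$, we find that $\pi_\kappa\in\Pi_\psi(\SO_{2n+1})$, with sign $-1$ on every summand of $\psi$.

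Third, M{\oe}glin's signs differ from Arthur's characters by a character that depends only on $\psi$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spin}(2)]
Take $\kappa(1)=-1$ and $\kappa(\eta)=1$ for $\eta\neq1$. By \eqref{eq:twist}, the twists $\pi_\kappa\otimes\xi_\eta$ with $\eta\in\Xi_0$ are pairwise distinct. By Lemma~\ref{lem:moeglin}, they all lie in $\Pi_\psi(\SO_{2n+1})$ and carry the same character $\epsilon$.

For $\eta\notin\Xi_0$, the twist $\pi_\kappa\otimes\xi_\eta$ has a different infinitesimal parameter. So it is not isomorphic to $\pi_\kappa$ and does not lie in the packet.

Thus $\pi_\kappa$ is fixed by no nontrivial twist, and its restriction $\pi$ to $\Spin_{2n+1}(F)$ is an irreducible discrete series representation. The members of $\Pi_\psi(\SO_{2n+1})$ whose restriction contains $\pi$ are exactly the $|\Xi_0|$ twists above. By \eqref{eq:restrict}, $\rho_\pi=\epsilon^{\oplus|\Xi_0|}$.
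\end{proof}

\end{document}
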